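\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\h{{\rm h}}\def\v{{\rm v}}
\let\p=\partial\let\na=\nabla\let\om=\omega\let\e=\varepsilon\let\D=\Delta\let\La=\Lambda
\let\wt=\widetilde
\def\dive{\mathop{\rm div}\nolimits}\def\curl{\mathop{\rm curl}\nolimits}

\begin{document}

\title[Sharp thresholds in a layer]{Sharp thresholds for global strong solutions to 3-D Navier-Stokes system with strong dissipation across a layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes system with horizontal viscosity $\nu_\h$ and vertical viscosity $\nu_\v$ between two slip walls. A datum with bounded vorticity generates a global strong solution as soon as $\nu_\v$ exceeds a multiple of $\log(1/\nu_\h)$. The flow then becomes two-dimensional with a uniform estimate, and this estimate fails below a threshold of the same order. For the classical system in a layer of thickness $\delta$, we obtain global regularity up to Reynolds numbers of order $\delta^{-2}/|\log\delta|$, instead of $\delta^{-1}$. In periodic thin domains we reach the same range under a bound on the vertical velocity. There we also prove global regularity under the scale invariant condition $\|\na u_0\|_{L^2}\le c\nu\delta^{-1/2}$, which removes the logarithmic loss from the Kukavica-Ziane form of the Raugel-Sell theorem.
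\end{abstract}
\maketitle

\section{Introduction}

This paper is about the amount of viscosity in one direction that keeps a three-dimensional incompressible flow regular for all time. The system is
\begin{equation}\label{NS}
\begin{cases}
\p_tu+u\cdot\na u-\nu_\h\D_\h u-\nu_\v\p_3^2u=-\na P,\\
\dive u=0,\qquad u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $u=(u_\h,u_3)$, $\D_\h=\p_1^2+\p_2^2$ and $0<\nu_\h\le\nu_\v$. It is posed in the layer $\Omega_\delta=\Gamma\times]0,\delta[$, with $0<\delta\le1$ and $\Gamma=\T^2=(\R/\Z)^2$ or $\Gamma=\R^2$. The walls are impermeable and free of stress:
\begin{equation}\label{BC}
u_3=0,\qquad \p_3u_\h=0\qquad\text{for }x_3=0,\delta .
\end{equation}
We shall also consider the case where $u$ is $\delta$-periodic in $x_3$. The strength of the vertical dissipation is measured by the rate
$$\La=\nu_\v/\delta^2 ,$$
which is large when the vertical viscosity is large or when the layer is thin.

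Let us first review what is known. Strong solutions are global when the datum is small compared with the viscosity \cite{FK}, and for several families of large data that vary slowly in one direction \cite{CG,LZ2}. Liu and Zhang \cite{LZ1} proved that in $\R^3$ a large $\nu_\v$ can replace the smallness of the datum when $\nu_\h=1$. Paicu and Zhang \cite{PZ} allowed $\nu_\h$ to be small: for a regular datum in $\R^3$, it suffices that $\nu_\v\ge K\nu_\h^{-15}$. They also showed that between no-slip walls one may take $\nu_\h=0$, and they pointed to thin domains as the origin of the model.

Between no-slip walls the vertical viscosity damps every mode. Under \eqref{BC}, or in the periodic case, it does not act on the vertical average of the flow. This average evolves at a Reynolds number of order $1/\nu_\h$ and keeps stretching the three-dimensional part.

The same difficulty is central in the theory of thin domains, where $\nu_\h=\nu_\v=\nu$ and $\delta$ is small. That theory was started by Raugel and Sell \cite{RS} and developed in \cite{Av,TZ,If,IR,IRS,KZ}, among other works. For periodic conditions, the best criterion in $H^1$ known to us is the following.

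\begin{thm}[Kukavica and Ziane \cite{KZ}]\label{thKZ}
Let $\nu_\h=\nu_\v=\nu$ and $\delta<1/2$. If a solenoidal field on $\T^2\times(\R/\delta\Z)$ satisfies $\|\na u_0\|_{L^2}\le c\nu\delta^{-1/2}|\log\delta|^{-3/2}$, then it generates a global strong solution.
\end{thm}

For a flow whose vorticity has size $M$ throughout the layer, a condition of this type means $M/\nu\lesssim\delta^{-1}$. Larger vertical averages have been allowed at the price of a very small three-dimensional part, as in \cite{If}. Simulations of forced thin layers \cite{BA} suggest that the flow stays two-dimensional up to the much larger Reynolds numbers $\delta^{-2}$.

Our aim is to identify the right threshold. Let $V$ be the space of solenoidal fields in $H^1(\Omega_\delta)$ with $u_3=0$ on the walls, and let $\om=(\om_\h,\om_3)=\curl u$. Our main result is as follows.

\begin{thm}\label{th1}
There is an absolute constant $C_0$ with the following property. Let $\Gamma=\T^2$, $u_0\in V$ and $\|\om_0\|_{L^\infty}\le M$. If
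\begin{equation}\label{log}
\La\ge C_0M\log\bigl(e+M/\nu_\h\bigr),
\end{equation}
then \eqref{NS}-\eqref{BC} has a unique global solution $u\in C([0,\infty[;V)\cap L^2_{\rm loc}([0,\infty[;H^2)$. For all $t\ge0$ it satisfies
\begin{equation}\label{est}
\|\om(t)\|_{L^\infty}\le C_0M,\qquad \|\om_\h(t)\|_{L^\infty}\le C_0e^{-\La t/2}\|\om_{0,\h}\|_{L^\infty}.
\end{equation}
\end{thm}

The logarithm in \eqref{log} is necessary for \eqref{est}.

\begin{thm}\label{th2}
There are absolute constants $c_1,\kappa,R_0>0$ with the following property. Let $\Gamma=\T^2$, $M/\nu_\h\ge R_0$ and
$$\La\le c_1M\log(M/\nu_\h).$$
Then there is a smooth datum with $\|\om_0\|_{L^\infty}\le M$ whose strong solution exists on $[0,1/M]$ and satisfies
$$\|\om_\h(1/M)\|_{L^\infty}\ge(M/\nu_\h)^{\kappa}\|\om_{0,\h}\|_{L^\infty}>0 .$$
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] For a fixed datum and $\delta=1$, condition \eqref{log} allows $\nu_\h$ to be as small as $e^{-c\nu_\v}$. Theorem \ref{thLp} below treats vorticities in $L^p$, and also $\Gamma=\R^2$.
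\item[(2)] For the classical system put $\mathrm{Re}=M/\nu$. Then \eqref{log} reads $C_0\,\mathrm{Re}\log(e+\mathrm{Re})\le\delta^{-2}$. The horizontal vorticity, which carries the three-dimensional part, may be as large as the vertical one.
\item[(3)] Theorem \ref{th2} shows that the uniform estimate breaks down. It does not show that solutions blow up. Our proofs also use the finite thickness of the layer, so they do not answer the question of \cite{PZ} on $\nu_\h=0$ in $\R^3$; see \cite{LWZ,PZhu} for related work.
\end{itemize}
\end{rmk}

In the periodic case the vertical average of $u_3$ is not damped either, and it can develop large gradients by mixing. We write $\bar u$ for the average of $u$ in $x_3$, and $\wt u=u-\bar u$.

\begin{thm}\label{th3}
There is an absolute constant $c>0$ with the following property. Let $\nu_\h=\nu_\v=\nu$, and let $u_0\in H^1(\T^2\times(\R/\delta\Z))$ be solenoidal. Assume one of the two conditions
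\begin{itemize}
\item[(a)] $\|\na u_0\|_{L^2}\le c\nu\delta^{-1/2}$;
\item[(b)] $\|\om_0\|_{L^\infty}\le c\nu\delta^{-2}/\log(e/\delta)$ and $\|\bar u_{0,3}\|_{L^\infty}\le c\nu\delta^{-1}$.
\end{itemize}
Then \eqref{NS} has a unique global strong solution. In case {\rm (a)}, $\|\na\wt u(t)\|_{L^2}\le e^{-\La t}\|\na\wt u_0\|_{L^2}$. In case {\rm (b)},
$$\|\na\wt u(t)\|_{L^\infty}\le C\bigl(1+(\La t)^{-1/8}\bigr)e^{-\La t}\|\wt\om_0\|_{L^\infty}.$$
\end{thm}

Part (a) removes the logarithm from Theorem \ref{thKZ}, and it is the natural end point of the $H^1$ theory. Indeed, for $U$ solenoidal and supported in the unit cube, the datum $u_0=\nu\delta^{-1}U(x/\delta)$ satisfies $\|\na u_0\|_{L^2}=\nu\delta^{-1/2}\|\na U\|_{L^2}$. Replacing $c$ by a function that tends to infinity as $\delta\to0$ would therefore be a regularity theorem for arbitrarily large profiles $U$.

We end with some notation. We write $\|\cdot\|_r$ for the $L^r$ norm. The letters $C$ and $c$ denote positive absolute constants. In particular they never depend on the viscosities, on $\delta$ or on a Lebesgue exponent.

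\section{Ideas of the proof and structure of the paper}\label{S2}

We start with two reductions. Extend $u_\h$ and $P$ evenly, and $u_3$ oddly, across the walls. This turns \eqref{NS}-\eqref{BC} into the $2\delta$-periodic problem restricted to a symmetry class. In this class $\om_\h$ is odd, so it vanishes on the walls.

The classical local theory applies to the periodic problem. An $H^1$ datum has a unique maximal strong solution, which depends continuously on it and can be continued as long as it stays bounded in $L^6$. Mollification by an even kernel preserves the symmetry and increases none of the norms in our hypotheses. Hence it suffices to prove our global bounds for data in $\bigcap_kH^k$, whose solutions are smooth.

Next, except in Section \ref{S5}, we replace $u$ by $\delta\nu_\v^{-1}u(t/\La,\delta x)$. The thickness and the vertical viscosity become $1$, and the vorticity is divided by $\La$. We put
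$$\nu=\nu_\h/\nu_\v\le1,\qquad L=1/\delta\ge1,\qquad \D_\nu=\nu\D_\h+\p_3^2 .$$
The horizontal domain becomes $\Gamma_L$, which is $\T_L^2=(\R/L\Z)^2$ or $\R^2$. The vorticity satisfies
\begin{equation}\label{vort}
\p_t\om+u\cdot\na\om-\D_\nu\om=\om\cdot\na u .
\end{equation}
The antisymmetric part of $\na u$ annihilates $\om$, so $\om\cdot\na u_i=\sum_j\om_j\p_iu_j$. Therefore
\begin{equation}\label{struct}
|\om\cdot\na u_\h|\le|\na u||\om_\h|+|\om_3||\na u_3|,\qquad |\om\cdot\na u_3|\le|\om||\na u_3| .
\end{equation}
Moreover $\na u_3$ is determined by $\om_\h$ alone. Every stretching term thus contains a factor that the vertical viscosity damps. This leads to the following result, stated in the original variables.

\begin{thm}\label{thLp}
There is an absolute constant $c_0>0$ with the following property. Let $\Gamma=\T^2$ or $\R^2$, $2\le p<\infty$, $u_0\in V$ and
\begin{equation}\label{Lp}
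p\,(\nu_\v/\nu_\h)^{1/p}\,\delta^{2-3/p}\|\om_0\|_p\le c_0\nu_\v .
\end{equation}
Then the strong solution of \eqref{NS}-\eqref{BC} is global, and
$$\|\om(t)\|_p\le2\|\om_0\|_p,\qquad\|\om_\h(t)\|_p\le4e^{-\La t/2}\|\om_{0,\h}\|_p .$$
\end{thm}

Theorem \ref{th1} will follow by taking $p$ of the order of $\log(\La/\nu_\h)$. The use of a large exponent to offset the growth of the Calder\'on-Zygmund constant goes back to Yudovich \cite{Yu}. The Poincar\'e inequality gives only a decay rate of order $\La/p$ in $L^p$, which would cost a second logarithm. We avoid this loss by dividing $\om_\h$ by a positive solution of $\phi''=-\phi$. Two-dimensionalization thresholds with logarithmic corrections also appear in the work of Gallet and Doering \cite{GD} on flows in a strong magnetic field.

For Theorem \ref{th2} we use a smooth steady version of the Bahouri-Chemin flow \cite{BC}. Its vorticity is bounded, but its strain at a hyperbolic point is logarithmically large. Such steady states were studied by Elgindi and Huang \cite{EH}, and the amplification at hyperbolic points is classical \cite{FV}.

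In Theorem \ref{th3}(a) the obstacle is that $H^1(\T_L^2)$ controls the oscillation of $\bar u_3$ only up to a factor that grows with $L$. We show that the oscillation seen along a trajectory grows like a small power of time. Meanwhile the planar vorticity decays, and the length on which $\bar u_3$ is smooth grows at least as fast.

Section \ref{S3} collects estimates for singular integrals and drift-diffusion equations. Section \ref{S4} contains the a priori estimates and the proofs of Theorems \ref{thLp} and \ref{th1}. Theorem \ref{th2} is proved in Section \ref{S5} and Theorem \ref{th3} in Section \ref{S6}. The steady flow is constructed in the Appendix.

\section{Basics on singular integrals and drift-diffusion equations}\label{S3}

Here the domain is $\Gamma_L\times I$, where $I$ is $]0,1[$ or a circle of length $1$ or $2$.

\begin{lem}\label{CZ}
Let $u\in V$ and $2\le s<\infty$. Then
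$$\|\na u\|_s\le Cs\|\om\|_s,\qquad \|u_3\|_s\le\|\na u_3\|_s\le Cs\|\om_\h\|_s .$$
\end{lem}

\begin{proof}
After reflection, $-\D u=\curl\om$, and in particular $-\D u_3=\p_1\om_2-\p_2\om_1$. The operators $\p_i\p_j\D^{-1}$ have norm at most $Cs$ on $L^s(\R^3)$. By transference \cite[Chapter VII]{SW}, the same bound holds for any choice of periods. Finally $u_3=\int_0^{x_3}\p_3u_3$.
\end{proof}

We set
$$D(F)=\nu\|\na_\h F\|_2^2+\|\p_3F\|_2^2,\qquad N_p(g)=\|g\|_p^p+\tfrac1pD(|g|^{p/2}).$$

\begin{lem}\label{Sob}
Let $2\le p<\infty$ and $s=p^2/(p-1)$, so that $1/p+p/s=1$ and $s\le2p$. Then
\begin{equation}\label{S6eq}
\|F\|_6^2\le C\nu^{-2/3}\bigl(\|F\|_2^2+D(F)\bigr),\qquad \|g\|_s^p\le C\nu^{-1/p}N_p(g).
\end{equation}
\end{lem}

\begin{proof}
Dilate the horizontal variables by $\nu^{-1/2}$. All periods stay at least $1$, so the embedding $H^1\subset L^6$ holds with an absolute constant, as one sees by covering with unit cubes. This gives the first inequality. For $F=|g|^{p/2}$ and $\theta=3/(2p)$, it yields
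$$\|g\|_s^p\le\|F\|_2^{2(1-\theta)}\|F\|_6^{2\theta}\le C\nu^{-1/p}\bigl(\|F\|_2^2+\theta D(F)\bigr)$$
by H\"older's and Young's inequalities.
\end{proof}

Now let $\Gamma_L=\T_L^2$ and let $I$ be a circle. For a smooth solenoidal field $b$, we denote by $S_b(t,s)$ the solution operator of $\p_tg+b\cdot\na g-\D_\nu g=0$. It is a contraction on every $L^r$.

\begin{lem}\label{Nash}
For $2\le r<\infty$ and $t>s$,
$$\|S_b(t,s)g\|_\infty\le C\nu^{-1/r}\bigl(1+(t-s)^{-3/(2r)}\bigr)\|g\|_r .$$
\end{lem}

\begin{proof}
This is the argument of Nash \cite{Na}. A solution satisfies $\frac d{dt}\|g\|_2^2=-2D(g)$, and \eqref{S6eq} gives $\|g\|_2^{10/3}\le C\nu^{-2/3}\|g\|_1^{4/3}(\|g\|_2^2+D(g))$. Hence the norm of $S_b(t,s)$ from $L^1$ to $L^2$ is at most $C\nu^{-1/2}(1+(t-s)^{-3/4})$. The adjoint equation has the same form, so this bound also holds from $L^2$ to $L^\infty$. We interpolate with the contraction on $L^\infty$.
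\end{proof}

\begin{lem}\label{Bern}
Let $\nu=1$ and $\int_s^t\|\na b\|_\infty\le1$. Then
$$\|\na S_b(t,s)g\|_\infty\le C\min\bigl\{\|\na g\|_\infty,\ (t-s)^{-1/8}\|g\|_{C^{3/4}},\ (t-s)^{-1/2}\|g\|_\infty\bigr\}.$$
\end{lem}

\begin{proof}
We use Bernstein's method. Let $G(t)=S_b(t,s)g$ and $\beta(t)=\exp(-2\int_s^t\|\na b\|_\infty)$. Both $\beta|\na G|^2$ and $G^2+2(t-s)\beta|\na G|^2$ are subsolutions for $\p_t+b\cdot\na-\D$. The maximum principle gives the first and third bounds. The second follows from them by splitting $g$ with a mollifier at scale $(t-s)^{1/2}$.
\end{proof}

\begin{lem}\label{ell}
{\rm (i)} If $g$ on $\T_L^2\times\T$ has zero vertical average, then $\|\na\D^{-1}g\|_{C^{3/4}}\le C\|g\|_\infty$.

{\rm (ii)} If $v$ is solenoidal on $\T_L^2$, $q=\curl v$ and $0<r\le L$, then
$$\|\na v\|_\infty\le C\|q\|_\infty\log(eL/r)+Cr\|\na q\|_\infty .$$
\end{lem}

\begin{proof}
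Write $\D^{-1}=-\int_0^\infty e^{t\D}dt$. In (i), $\|\na e^{t\D}g\|_{C^{3/4}}\le Ct^{-7/8}e^{-t}\|g\|_\infty$. In (ii), bound $\|\na^2e^{t\D}q\|_\infty$ by $Ct^{-1/2}\|\na q\|_\infty$ for $t\le r^2$, and by $Ct^{-1}e^{-t/L^2}\|q\|_\infty$ for $t\ge r^2$.
\end{proof}

\section{The a priori estimates and the proof of Theorem \ref{th1}}\label{S4}

In the rescaled variables, \eqref{Lp} reads $K\|\om_0\|_p\le c_0$ with $K=p\nu^{-1/p}$.

\begin{prop}\label{apriori}
There is $c_2>0$ such that, if $K\|\om(t)\|_p\le c_2$ on $[0,T]$, then on this interval
$$\|\om_\h(t)\|_p\le4e^{-t/2}\|\om_{0,\h}\|_p,\qquad\|\om(t)\|_p\le\|\om_0\|_p\exp\bigl(CK\|\om_{0,\h}\|_p\bigr).$$
\end{prop}

\begin{proof}
Let $\phi(x_3)=\cos(x_3-\frac12)$. On $[0,1]$ we have $\frac12\le\phi\le1$, $|\phi'|\le\phi$ and $\phi''=-\phi$. The field $f=\om_\h/\phi$ vanishes on the walls, and \eqref{vort} gives
$$\p_tf+u\cdot\na f-\nu\D_\h f-\phi^{-2}\p_3(\phi^2\p_3f)+f=\phi^{-1}\om\cdot\na u_\h-u_3\frac{\phi'}\phi f .$$
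We take the scalar product with $|f|^{p-2}f\phi^2$ and put $X^p=\int|f|^p\phi^2$. The transport term contributes $-\frac2p\int u_3\phi\phi'|f|^p$. For each derivative $\p$ we have
$$\p f\cdot\p(|f|^{p-2}f)\ge\frac{4(p-1)}{p^2}\bigl|\p|f|^{p/2}\bigr|^2\ge\frac2p\bigl|\p|f|^{p/2}\bigr|^2 .$$
Using $\phi^2\ge\frac14$ and \eqref{struct}, we find
$$\frac1p\frac d{dt}X^p+\frac12X^p+\frac18N_p(f)\le C\int(|\na u|+|u_3|)|f|^p+C\int|\om_3||\na u_3||f|^{p-1}.$$
Let $s=p^2/(p-1)$. By Lemmas \ref{CZ} and \ref{Sob}, and since $|\om_\h|\le|f|$, the right-hand side is at most
$$C\bigl(\|\na u\|_p+\|u_3\|_p\bigr)\|f\|_s^p+C\|\om_3\|_p\|\na u_3\|_s\|f\|_s^{p-1}\le Cp\|\om\|_p\|f\|_s^p\le CK\|\om\|_pN_p(f).$$
For $c_2$ small this is absorbed, and $X(t)\le e^{-t/2}X(0)$. The first estimate follows from $\|\om_\h\|_p\le2X$ and $X\le2\|\om_\h\|_p$.

Next we take the scalar product of \eqref{vort} with $|\om|^{p-2}\om$. There are no boundary terms, by reflection. Again by \eqref{struct} and Lemmas \ref{CZ} and \ref{Sob},
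\begin{align*}
\frac1p\frac d{dt}\|\om\|_p^p+\frac2pD(|\om|^{p/2})&\le\int|\om_\h||\na u||\om|^{p-1}+2\int|\na u_3||\om|^p\\
&\le Cp\|\om_\h\|_p\|\om\|_s^p\le CK\|\om_\h\|_pN_p(\om).
\end{align*}
The part of $N_p(\om)$ that contains $D$ is absorbed. Hence $\frac d{dt}\|\om\|_p\le CK\|\om_\h\|_p\|\om\|_p$, and the first estimate gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLp}]
Choose $c_0\le c_2/3$ so small that the exponential in Proposition \ref{apriori} is at most $2$. As long as $\|\om\|_p\le3\|\om_0\|_p$, the proposition gives $\|\om\|_p\le2\|\om_0\|_p$. By continuity both estimates hold on the whole interval of existence. Then $u$ is bounded in $L^2$ and $\na u$ in $L^p$, with $p\ge2$. So $u$ is bounded in $L^6$, and it is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $\e=M/\La$ and $p=2+\log(L^2/\nu)$. Note that $L^2/\nu=\La/\nu_\h\ge1$. The rescaled layer has volume $L^2$, so
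\begin{equation}\label{pinf}
\nu^{-1/p}\|g\|_p\le e\|g\|_\infty .
\end{equation}
By \eqref{log}, $\e\le1/C_0$ and
$$p\e=\e\bigl(2+\log(1/\e)+\log(M/\nu_\h)\bigr)\le\e\bigl(2+\log(1/\e)\bigr)+1/C_0 .$$
Thus $p\e$ is as small as we wish when $C_0$ is large. The rescaled vorticity satisfies $\|\om_0\|_\infty\le\e$, so $K\|\om_0\|_p\le e\,p\e$ and Theorem \ref{thLp} applies. The solution is global. With $\e_\h=\|\om_{0,\h}\|_\infty$, we get from \eqref{pinf} and Lemma \ref{CZ} that
\begin{equation}\label{pb}
\begin{split}
\nu^{-1/p}\bigl(p\|\om\|_p+\|\na u\|_p\bigr)&\le Cp\e,\\
\nu^{-1/p}\bigl(p\|\om_\h\|_p+\|\na u_3\|_p\bigr)&\le Cp\e_\h e^{-t/2}.
\end{split}
\end{equation}

It remains to pass to $L^\infty$. We apply Duhamel's formula to \eqref{vort}, with the operator $S_u$, between the times $\tau=\max(0,t-1)$ and $t$. The free term is estimated by the maximum principle if $\tau=0$, and by Lemma \ref{Nash} otherwise. Since $3/(2p)\le3/4$, \eqref{pb} gives
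$$\|\om(t)\|_\infty\le C\e+Cp\e\int_\tau^t(t-s)^{-3/4}\|\om(s)\|_\infty\,ds .$$
Hence $\|\om(t)\|_\infty\le C\e$. In the same way, \eqref{struct} and \eqref{pb} give
$$\|\om_\h(t)\|_\infty\le C\e_\h e^{-t/2}+Cp\e\int_\tau^t(t-s)^{-3/4}\bigl(\|\om_\h(s)\|_\infty+\e_\h e^{-s/2}\bigr)ds .$$
Multiplying by $e^{t/2}$ and taking the supremum in time, we get $\|\om_\h(t)\|_\infty\le C\e_\h e^{-t/2}$. In the original variables this is \eqref{est}.
\end{proof}

\section{The proof of Theorem \ref{th2}}\label{S5}

In this section we keep the original space variables. Replacing $u$ by $M^{-1}u(t/M,x)$ divides both viscosities by $M$. So we may assume that $M=1$, and we write $\mu=\nu_\h$. The following lemma is proved in the Appendix.

\begin{lem}\label{steady}
For every small $\e>0$ there is a smooth steady solution $v=(\p_2\psi,-\p_1\psi)$ of the Euler equations on $\T^2$, with vorticity $q$, such that:
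\begin{itemize}
\item[(i)] $|q|\le1/2$, $\psi(0)=0$, $|\na\psi|\le C$, and $q=0$ on the set $\{|\psi|<\e\}$;
\item[(ii)] $v(0)=0$ and $\na v(0)={\rm diag}(A,-A)$, with $A\ge c\log(1/\e)$;
\item[(iii)] $\|\na v\|_\infty\le C\log(1/\e)$ and $\|v\|_{C^8}\le\e^{-C}$.
\end{itemize}
\end{lem}

We take $\e=\mu^\gamma$, where $\gamma$ is a small absolute constant to be fixed last. The constants $C$ below do not depend on $\gamma$. Given $\gamma$, we choose $c_1$ so that the hypothesis and (ii) imply $\pi^2\La\le A/2$, and we choose $R_0$ so that $\e$ is small. In particular $e^{\pi^2\La}\le e^A\le\e^{-C}$.

\smallskip
\emph{Step 1: the planar viscous flow.} Let $v^\mu$ solve the two-dimensional Navier-Stokes equations with viscosity $\mu$ and datum $v$, and let $q^\mu$ be its vorticity. On $[0,1]$ the energy estimate gives
$$\|v^\mu-v\|_2\le\mu\|\D v\|_2\,e^{\|\na v\|_\infty}\le\mu\e^{-C}.$$
As long as $\|\na(v^\mu-v)\|_\infty\le1$, the standard inequality $\frac d{dt}\|v^\mu\|_{H^8}\le C\|\na v^\mu\|_\infty\|v^\mu\|_{H^8}$ gives $\|v^\mu\|_{H^8}\le\e^{-C}$. By interpolation,
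\begin{equation}\label{close}
\|v^\mu-v\|_{C^2}\le C\|v^\mu-v\|_{H^4}\le\mu^{1/2}\e^{-C}.
\end{equation}
For $\gamma$ small the right-hand side is less than $1/2$. By continuity, \eqref{close} holds on $[0,1]$.

\smallskip
\emph{Step 2: a test field.} Let $X_t$ be the flow of $v$. By (iii), the derivatives of $X_t$ and $X_t^{-1}$ up to order four are bounded by $\e^{-C}$ for $t\le1$. Let $\chi\ge0$ be smooth and supported in the unit disc, with $\int\chi=1$. For $r=\e^m$ we define
$$\zeta(t,X_t(y))=\chi(y/r)\,(\na X_t(y))^{-T}e_1 .$$
Then $\p_t\zeta+v\cdot\na\zeta+(\na v)^T\zeta=0$.

The matrix $(\na X_1)^{-T}$ is the cofactor matrix of $\na X_1$, and it equals ${\rm diag}(e^{-A},e^A)$ at the origin. Hence $|(\na X_1(y))^{-T}e_1|\le e^{-A}+\e^{-C}r$ for $|y|\le r$. We fix an absolute $m\ge2$ so large that this is at most $2e^{-A}$. The flow preserves both the area and $\psi$. Therefore
\begin{equation}\label{zeta}
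\|\zeta(1)\|_1\le2e^{-A}r^2,\qquad \|\zeta(t)\|_{C^3}\le\e^{-C},\qquad q\,\zeta(t)=0\qquad(0\le t\le1).
\end{equation}

\smallskip
\emph{Step 3: the perturbation.} Put $k=\pi/\delta$ and
$$u_0=\bigl(v_1,\ v_2+\eta\cos(kx_3),\ 0\bigr),\qquad\text{so that}\qquad\om_0=\bigl(\eta k\sin(kx_3),\ 0,\ q\bigr).$$
This datum is solenoidal and satisfies \eqref{BC}. For small $\eta>0$ we have $\|\om_0\|_\infty\le1$, and the solution is smooth on $[0,1]$ by continuous dependence.

We work on $\T^2\times(\R/2\delta\Z)$ with the measure normalized to one. The difference $w=u-(v^\mu,0)$ satisfies the energy estimate $\|w(t)\|_2\le\eta\exp\int_0^1\|\na v^\mu\|_\infty\le\eta\e^{-C}$. Moreover $\om_\h=(\curl w)_\h$, and
\begin{multline*}
\p_t\om_\h+v^\mu\cdot\na_\h\om_\h-\om_\h\cdot\na_\h v^\mu-\mu\D_\h\om_\h-\nu_\v\p_3^2\om_\h\\
=q^\mu\p_3w_\h-\bigl(\curl\dive(w\otimes w)\bigr)_\h .
\end{multline*}
Let $Z=e^{\pi^2\La t}\sin(kx_3)\,\zeta$ and $J(t)=\int\om_\h\cdot Z$. Since $\nu_\v k^2=\pi^2\La$, we obtain
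$$J'(t)=e^{\pi^2\La t}\int\sin(kx_3)\,\om_\h\cdot\zeta_*+\int(q^\mu-q)\,\p_3w_\h\cdot Z+O(\eta^2),$$
where
$$\zeta_*=(v^\mu-v)\cdot\na\zeta+(\na(v^\mu-v))^T\zeta+\mu\D\zeta .$$
The $O(\eta^2)$ term is bounded by $\|w\|_2^2\|\na\curl(Z,0)\|_\infty$, and its constant may depend on $\mu$ and $\delta$.

In each of the two integrals we move the derivative off $w$. By \eqref{close} and \eqref{zeta}, this gives
$$|J(1)-J(0)|\le\eta k\,\mu^{1/2}\e^{-C}+O(\eta^2),\qquad\text{whereas}\qquad J(0)=\tfrac12\eta kr^2 .$$
We now fix $\gamma$ so small that $\mu^{1/2}\e^{-C}\le r^2/8$, and then we take $\eta$ small. It follows that $J(1)\ge\eta kr^2/4$. On the other hand, \eqref{zeta} gives $J(1)\le2e^{\pi^2\La-A}r^2\|\om_\h(1)\|_\infty$. Hence
$$\|\om_\h(1)\|_\infty\ge\tfrac18e^{A/2}\,\eta k\ge\tfrac18\mu^{-c\gamma/2}\|\om_{0,\h}\|_\infty .$$
This proves Theorem \ref{th2} with $\kappa=c\gamma/4$, after enlarging $R_0$. \qed

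\section{The case of a periodic thin domain}\label{S6}

After the rescaling of Section \ref{S2}, the viscosity is $1$ and the domain is $\T_L^2\times\T$. We write $\bar u=(v,W)$, $q=\curl v$ and $F=\overline{\wt u\cdot\na\wt u}$. Then
\begin{gather}
\p_t\wt u+\bar u\cdot\na\wt u+\wt u\cdot\na\bar u+\wt u\cdot\na\wt u-F-\D\wt u+\na\wt P=0,\label{osc}\\
\p_tq+v\cdot\na q-\D q=-\curl F_\h,\qquad \p_tW+v\cdot\na W-\D W=-F_3 .\label{mean}
\end{gather}
In this section $S$ stands for $S_b$ with $b=(v,0)$. For a function $g$ on $\T_L^2$, we denote by $\|g\|_{\rm ul}$ the supremum of its $L^2$ norms over unit squares. Thus $\|g\|_{\rm ul}\le\min(\|g\|_2,\|g\|_\infty)$.

Part (a) rests on the following bound for a passive scalar. It is uniform in time and in $L$, although no bound on $\|W\|_\infty$ is assumed.

\begin{prop}\label{scalar}
There is $c_3>0$ with the following property. Let $v$ be smooth and solenoidal on $[0,T]\times\T_L^2$, with
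\begin{equation}\label{drift}
\|\na v(t)\|_2\le c_3,\qquad |v(t,x)-v(t,y)|\le t^{-1/4}|x-y|^{1/2}.
\end{equation}
Let $W$ be a smooth solution of $\p_tW+v\cdot\na W-\D W=f$, and suppose that
$$\|\na W_0\|_2^2+\int_0^Te^{2t}\bigl(\|f\|_2^2+\|f\|_4^2\bigr)dt\le a^2 .$$
Then $\|\na W(T)\|_{\rm ul}\le Ca$ and $\|\na W(T)\|_2\le Cae^{T/2}$.
\end{prop}

\begin{proof}
By Ladyzhenskaya's inequality,
$$\int|\na v||\na W|^2\le\|\na v\|_2\|\na W\|_4^2\le Cc_3\|\na W\|_2\|\D W\|_2 .$$
Hence, for $c_3$ small, the $H^1$ energy estimate gives
\begin{equation}\label{H1}
\frac d{dt}\|\na W\|_2^2\le\|\na W\|_2^2+\|f\|_2^2 .
\end{equation}
This proves the second bound, and the first one when $T\le4$. From now on $T\ge4$.

\smallskip
\emph{Step 1: splitting.} Let $W_0^\flat$ be a mollification of $W_0$ at unit scale. Then $\|W_0-W_0^\flat\|_2\le Ca$ and $\|\na W_0^\flat\|_{24/11}\le Ca$. By Morrey's inequality,
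\begin{equation}\label{Mor}
|W_0^\flat(x)-W_0^\flat(y)|\le Ca|x-y|^{1/12}.
\end{equation}
For $T/2\le t\le T$ we write $W=W_1+W_2+W_3$, where
\begin{gather*}
W_1=S(t,0)W_0^\flat,\qquad W_3=\int_{T/2}^tS(t,s)f(s)\,ds,\\
W_2=S(t,0)(W_0-W_0^\flat)+\int_0^{T/2}S(t,s)f(s)\,ds .
\end{gather*}
Lemma \ref{Nash}, with $r=2$ and $r=4$, and the Cauchy-Schwarz inequality in time give $\|W_2(t)\|_\infty\le Ca$. Inequality \eqref{H1}, applied to $W_3$, gives
$$\|\na W_3(T)\|_2^2\le\int_{T/2}^Te^{T-s}\|f\|_2^2\,ds\le a^2 .$$
It is thus enough to prove that $|\na(W_1+W_2)(T,x_0)|\le Ca$ at every point $x_0$.

\smallskip
\emph{Step 2: oscillation along a trajectory.} Lift all functions to $\R^2$. Let $X(t)$ be the trajectory of $v$ with $X(T)=x_0$, and put $y=x-X(t)$. In these coordinates $W_1$ solves $\p_tW_1+b\cdot\na W_1-\D W_1=0$ on $[0,T]$, and \eqref{drift} gives $|b(t,y)|\le t^{-1/4}|y|^{1/2}$.

The function $h(y)=(1+|y|^2)^{1/4}$ satisfies $|b\cdot\na h|\le t^{-1/4}$ and $\D h\le1$. Hence $h+t+\frac43t^{3/4}$ is a supersolution. So is its power $1/6$, by concavity. The latter tends to infinity with $|y|$, while $W_1$ is bounded. The comparison principle and \eqref{Mor} therefore give
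\begin{equation}\label{barrier}
\bigl|W_1(t,X(t)+y)-W_0^\flat(X(0))\bigr|\le Ca\bigl(h(y)+t+\tfrac43t^{3/4}\bigr)^{1/6}.
\end{equation}

\smallskip
\emph{Step 3: interior regularity.} Let $\ell=T^{1/6}$ and $Q=\{|y|\le\ell,\ T-\ell^2\le t\le T\}$. Since $T\ge4$, we have $t\ge T/2$ on $Q$. On this cylinder $W_1+W_2$ solves the homogeneous equation, and
$$|b|\le(T/2)^{-1/4}\ell^{1/2}\le2/\ell .$$
Rescaling $Q$ to the unit cylinder produces a drift bounded by $2$. The interior gradient estimate for such equations \cite[Chapter IV, \S10]{LSU} then gives
$$|\na(W_1+W_2)(T,x_0)|\le C\ell^{-1}\mathop{\rm osc}_Q\,(W_1+W_2).$$
By \eqref{barrier} and the bound on $W_2$, this oscillation is at most $CaT^{1/6}=Ca\ell$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}, part {\rm (a)}]
In the rescaled variables the hypothesis is $\e:=\|\na u_0\|_2\le c$. Let $\eta$ be a small absolute constant, and assume that on $[0,T]$
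\begin{equation}\label{boota}
\|\na\bar u\|_{\rm ul}+\|\na\wt u\|_2\le\eta .
\end{equation}
Since $\wt u$ has zero vertical average, $\|\wt u\|_{H^2}\le C\|\D\wt u\|_2$ and $2\pi\|\na\wt u\|_2\le\|\D\wt u\|_2$. Using Sobolev's inequality on unit cubes and summing, we get
$$\int|\na\bar u||\na\wt u|^2\le C\|\na\bar u\|_{\rm ul}\|\D\wt u\|_2^2,\qquad\|\wt u\cdot\na\bar u\|_2\le C\|\na\bar u\|_{\rm ul}\|\D\wt u\|_2 ,$$
as well as $\|\wt u\cdot\na\wt u\|_2\le C\|\na\wt u\|_2\|\D\wt u\|_2$.

We multiply \eqref{osc} by $-\D\wt u$ and integrate by parts in the term $\bar u\cdot\na\wt u$. The terms with $F$ and $\wt P$ vanish. For $\eta$ small we obtain $\frac d{dt}\|\na\wt u\|_2^2+\|\D\wt u\|_2^2\le0$, whence
\begin{equation}\label{dec}
\|\na\wt u(t)\|_2\le e^{-t}\|\na\wt u_0\|_2,\qquad\int_0^Te^{2t}\|\D\wt u\|_2^2\,dt\le2\e^2 .
\end{equation}
For $r=2,4$, the embedding $H^1(\T_L^2)\subset L^{2r}$, applied at each height, gives $\|F\|_r\le C\|\na\wt u\|_2\|\D\wt u\|_2$. Consequently
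\begin{equation}\label{F}
\int_0^Te^{2t}\bigl(\|F\|_2^2+\|F\|_4^2\bigr)dt\le C\e^4 .
\end{equation}

We turn to the planar vorticity. Multiplying its equation in \eqref{mean} by $q$ and by $q^3$, we find
$$\|q(t)\|_2^2+\int_0^t\|\na q\|_2^2\,ds\le C\e^2,\qquad\frac d{dt}\|q\|_4^2\le C\|F\|_4^2 .$$
The first bound and Ladyzhenskaya's inequality give $\int_0^T\|q\|_4^4\,dt\le C\e^4$. So for each $t$ there is $s\in[t/2,t]$ with $\|q(s)\|_4\le C\e t^{-1/4}$. Integrating the second bound from $s$ to $t$ and using \eqref{F}, we get $\|q(t)\|_4\le C\e t^{-1/4}$. Since $\|\na v\|_4\le C\|q\|_4$, Morrey's inequality shows that \eqref{drift} holds for $\e$ small.

Proposition \ref{scalar} now applies on every interval $[0,t]$, with $a=C\e$. Together with \eqref{dec} and $\|\na v\|_2=\|q\|_2$, it bounds the left-hand side of \eqref{boota} by $C\e$. If $Cc\le\eta/2$, then \eqref{boota} holds on the whole interval of existence, by continuity. There $\|\na u(t)\|_2\le C\e e^{t/2}$, so the solution is global.
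\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}, part {\rm (b)}]
Now let $\e=\|\om_0\|_\infty$. The rescaled hypothesis is $\e\log(eL)\le c$ and $\|W_0\|_\infty\le c$. Put $\rho(t)=1+t^{-1/8}$. Let $\eta\le1/3$ be a small absolute constant, and assume that on $]0,T]$
\begin{equation}\label{bootb}
\|\na u(t)\|_\infty\le\eta\rho(t),\qquad\|W(t)\|_\infty\le\eta .
\end{equation}
Then Lemma \ref{Bern} applies on every time interval of length at most $1$, both to $S$ and to $S_u$.

\smallskip
\emph{Step 1: the oscillating part.} The operator $S(t,s)$ is the product of a horizontal contraction and of $e^{(t-s)\p_3^2}$. On functions with zero vertical average, its norm on $L^\infty$ is therefore at most $Ce^{-3(t-s)}$. With Lemma \ref{Bern}, such functions satisfy
$$\|\na S(t,s)g\|_\infty\le C(t-s)^{-1/2}e^{-2(t-s)}\|g\|_\infty,\qquad\|\na S(t,0)g\|_\infty\le C\rho(t)e^{-t}\|g\|_{C^{3/4}}.$$
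Equation \eqref{osc} reads $\p_t\wt u+v\cdot\na_\h\wt u-\D\wt u=-G$, where
$$G=W\p_3\wt u+\wt u\cdot\na\bar u+\wt u\cdot\na\wt u-F+\na\wt P$$
has zero vertical average. The function $-\D\wt P$ is the oscillating part of $\sum_{i,j}\p_iu_j\p_ju_i$, so it is bounded by $C\|\na u\|_\infty\|\na\wt u\|_\infty$.

By Lemma \ref{ell}(i) and $\|\wt u\|_\infty\le\|\na\wt u\|_\infty$, we get $\|G\|_\infty\le C\eta\rho\|\na\wt u\|_\infty$. The same lemma gives $\|\wt u_0\|_{C^{3/4}}\le C\|\wt\om_0\|_\infty$. Let $Y=\sup_{t\le T}e^t\rho(t)^{-1}\|\na\wt u(t)\|_\infty$. Since $\int_0^t(t-s)^{-1/2}e^{-(t-s)}\rho(s)^2ds\le C$, Duhamel's formula gives $Y\le C\|\wt\om_0\|_\infty+C\eta Y$. For $\eta$ small, we conclude that
\begin{equation}\label{decb}
\|\na\wt u(t)\|_\infty\le C\rho(t)e^{-t}\|\wt\om_0\|_\infty\le C\e\rho(t)e^{-t}.
\end{equation}

\smallskip
\emph{Step 2: the vertical velocity.} By \eqref{decb}, $\|F\|_\infty\le C\e^2\rho^2e^{-2t}$. The maximum principle gives $\|W(t)\|_\infty\le\|W_0\|_\infty+C\e^2$. Also $|\na W_0|=|\bar\om_{0,\h}|\le\e$. Lemma \ref{Bern} and Duhamel's formula, started at time $\max(0,t-1)$, then give
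$$\|\na W(t)\|_\infty\le C\bigl(\|W_0\|_\infty+\e\bigr).$$

\smallskip
\emph{Step 3: the planar flow.} The third component of \eqref{vort} is
$$\p_t\om_3+u\cdot\na\om_3-\D\om_3=\om_3\p_3u_3+\p_3u_1\p_2u_3-\p_3u_2\p_1u_3 .$$
Each term on the right contains a factor $\p_3u=\p_3\wt u$. By \eqref{bootb} and \eqref{decb}, the right-hand side is bounded by $C\e\rho^2e^{-t}$. The maximum principle, and then Lemma \ref{Bern} for $S_u$, give
$$\|\om_3(t)\|_\infty\le C\e,\qquad\|\na\om_3(t)\|_\infty\le C\e(1+t^{-1/2}).$$
The same bounds hold for $q=\bar\om_3$. Lemma \ref{ell}(ii), with $r=\min(1,t^{1/2})$, yields $\|\na v(t)\|_\infty\le C\e\log(eL)\rho(t)$.

\smallskip
Altogether we have $\|\na u(t)\|_\infty\le Cc\rho(t)$ and $\|W(t)\|_\infty\le Cc$. For $c$ small this improves \eqref{bootb} by a factor $2$. By continuity \eqref{bootb} holds on the whole interval of existence. The solution is therefore global, and \eqref{decb} is the announced decay.
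\end{proof}

\appendix
\section{The proof of Lemma \ref{steady}}

Let $g$ be smooth, odd and nondecreasing, with $g=0$ on $[0,1]$ and $g=1/2$ on $[2,\infty[$. Put $g_\e(s)=g(s/\e)$. Let $\mathcal G$ be the inverse of $-\D$ with Dirichlet conditions on the square $Q=]0,1/2[^2$. Fix a closed disc $B\subset Q$ and set $\psi_0=\mathcal G(\frac12{\bf1}_B)$.

For $\e$ small we have $\psi_0\ge2\e$ on $B$, hence $g_\e(\psi_0)\ge\frac12{\bf1}_B$. By the maximum principle, the iterates $\psi_{n+1}=\mathcal G g_\e(\psi_n)$ increase and are bounded. Their limit $\psi\ge\psi_0$ solves $-\D\psi=g_\e(\psi)$ in $Q$. We extend $\psi$ to $\T^2$ as an odd function of each variable. Since $g_\e$ is odd, the equation holds on $\T^2$.

The field $v=(\p_2\psi,-\p_1\psi)$ has vorticity $q=g_\e(\psi)$, so it is a steady Euler flow. Elliptic regularity gives $|\na\psi|\le C$ and, by bootstrap, $\|\psi\|_{C^9}\le\e^{-C}$. In particular $|\na q|\le C/\e$, and Lemma \ref{ell}(ii) with $r=\e$ gives $\|\na v\|_\infty\le C\log(1/\e)$. This proves (i) and (iii).

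By parity, $v(0)=0$ and $\na v(0)={\rm diag}(A,-A)$ with $A=\p_1\p_2\psi(0)$. On $[-\frac12,\frac12]^2$ the Green function of the torus is $-\frac1{2\pi}\log|y|$ plus a smooth function. Since $q$ vanishes near the origin, we get
\begin{equation}\label{A}
A\ge\frac1\pi\int_{[-\frac12,\frac12]^2}\frac{y_1y_2}{|y|^4}\,q(y)\,dy-C .
\end{equation}
The integrand is nonnegative, because $q$ has the sign of $y_1y_2$ wherever it does not vanish.

Near the origin the odd extension of $\psi_0$ is harmonic. In polar coordinates it equals $\sum_{j\ge1}a_j\varrho^{2j}\sin(2j\vartheta)$. The coefficient $a_1$ is a positive multiple of $\int_0^{\pi/2}\psi_0\sin(2\vartheta)\,d\vartheta$, so $a_1>0$. Hence $\psi\ge\psi_0\ge c\varrho^2$ for $\pi/6\le\vartheta\le\pi/3$ and $\varrho\le c$. In this sector $q=1/2$ whenever $C\sqrt\e\le\varrho\le c$. Inserting this into \eqref{A} gives $A\ge c\log(1/\e)$ for $\e$ small, which is (ii). \qed

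\end{document}
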